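\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
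\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The IDS of spread-out percolation Hamiltonians]{The absolutely continuous part of the integrated density of states for spread-out percolation Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the Laplacian of a bond percolation graph on $\ZZ^d$, $d\ge2$, whose edges have a large finite range. On an energy interval which carries all but a vanishing fraction of the states, we prove that the integrated density of states (IDS) is the sum of its jumps and an absolutely continuous function. The total height of these jumps is exponentially small in the mean degree. No continuously distributed potential or weight is present in the model.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the regularity of the \emph{integrated density of states} (IDS) of a percolation graph. The vertex set is $\ZZ^d$, and two vertices $x,y$ are joined with probability $p(x-y)$, independently of all other pairs. We assume that the model is \emph{spread out}: $p$ has a large finite range $r$, and it stays away from $0$ and $1$ up to distances of order $r$.

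Schwarzenberger \cite{Sch} showed, for long-range percolation on a large class of amenable groups, that the normalised eigenvalue counting functions of the Laplacian $\Delta_\omega$ converge uniformly to the IDS. He also proved that the IDS jumps exactly at the energies of finitely supported eigenfunctions. We ask what is left once the jumps are removed. One expects an absolutely continuous function. The usual tool for such a statement is the Wegner estimate, which integrates over a random parameter with a density. In a percolation graph every random parameter takes only two values.

The paper is arranged as follows. Section 2 introduces the model, together with dissipative versions of $\Delta_\omega$ in which some regions absorb. In Section 3 we write the density of states as a signed sum over contours. Each contour is surrounded by an absorbing wall, so its contribution has no singular continuous part. The work lies in showing that the sum converges in total variation. After an eigenvalue count in Section 4, we prove in Section 5 that a solution which is small on the wall is also small on a fixed proportion of the contour, at almost all energies at once. In Section 6 we show that on this part of the contour the average over the edges produces strong cancellation. Section 7 contains our main result, Theorem \ref{main}. The last section determines the order of the total height of the jumps. For the simplest kernels the results are as follows.

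\begin{Theorem*}
Let $d\ge2$ and $0<q<1$. Join any two vertices of $\ZZ^d$ at distance at most $r$ with probability $q$, and let $D$ be the mean degree. There are $\kappa,c,C>0$ such that, for all large $r$, the IDS has no singular continuous part on the interval
\[
 \{E\in\RR : |E-D|<D^{1/2+\kappa}\}.
\]
On this interval its jumps have total height between $e^{-CD}$ and $e^{-cD}$, and its absolutely continuous part has mass at least $1-3D^{-2\kappa}$.
\end{Theorem*}

The statement concerns each fixed large $r$ and arbitrarily small energy scales. It is false for $d=1$, where all clusters are finite and the IDS is a pure jump function for every $r$.

We turn to earlier work. The dense set of jumps in percolation models was found in \cite{CCFST}, and it was studied further in \cite{Ves,LV,Sch,ASV}. Bordenave, Sen and Vir\'ag \cite{BSV} proved that the density of states of the adjacency operator has a nonzero \emph{continuous} part for supercritical bond percolation on $\ZZ^2$ and for supercritical Galton--Watson trees. They asked whether the same is true on $\ZZ^d$. Their method bounds multiplicities of eigenvalues and does not distinguish absolutely continuous from singular continuous measures. Recent results on atoms and on logarithmic regularity are in \cite{KP,Bor26}. Absolutely continuous spectrum is known for percolation on regular trees at high density \cite{Bor15}, where the resolvent satisfies a recursion.

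Discrete randomness causes the same difficulty for Schr\"odinger operators. The IDS is Lipschitz if the potential has a bounded density \cite{Weg}, and it is always log-H\"older continuous \cite{CS}. Imbrie \cite{Imb} obtained large logarithmic exponents for potentials with many values and weak hopping. In dimension one, Bourgain \cite{Bou} proved differentiability for certain weak Bernoulli potentials. For random band matrices, smoothness of the density of states at fixed band width was shown in \cite{DPS} for Gaussian entries and $d=3$.

Several of our tools are borrowed. The identification of absorption with a Cauchy coupling is due to Lloyd \cite{Llo}. Inclusion--exclusion over contours was used in \cite{GP} to prove analyticity in percolation. Gaussian integrals for averaged resolvents appear, for instance, in \cite{BCKP}. Probabilistic unique continuation, in a different form, is central to Bernoulli localisation \cite{DS,LLZ}. The last step of Section 5 is a sample compression argument, cf.\ \cite{FW}.

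To summarise, we know of no earlier publication that excludes a singular continuous part in the bulk of the spectrum for a supercritical percolation graph on $\ZZ^d$. Our result does not cover short ranges, kernels of infinite range, or the energies outside the stated interval. These energies carry a fraction at most $2D^{-2\kappa}$ of the states.

\section{The model}

Distances on $\ZZ^d$ are taken in the maximum norm. Fix $d\ge2$ and $c_0\in(0,1/2]$. Let $p:\ZZ^d\to[0,1]$ be even, with $p(0)=0$ and
\begin{equation}\label{kernel}
 p(x)=0\quad\text{for }|x|>r,\qquad c_0\le p(x)\le1-c_0\quad\text{for }0<|x|\le c_0r .
\end{equation}
For a pair $e=\{x,y\}$ put $p_e=p(x-y)$, and let $\omega_e$ be independent Bernoulli variables with means $p_e$. Let $\Delta_e$ be the rank one operator with $\la\phi,\Delta_e\phi\ra=|\phi_x-\phi_y|^2$. Scalar products are linear in the second entry. We set
\[
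 \Delta_\omega=\sum_e\omega_e\Delta_e,\qquad D=\sum_xp(x),\qquad
 \nu(B)=\EE\la\delta_0,1_B(\Delta_\omega)\delta_0\ra .
\]
The IDS is $N(E)=\nu((-\infty,E])$. By comparing moments one sees that it is the limit studied in \cite{Sch}. We write $\Delta_\omega[\Lambda]$ for the compression to $\ell^2(\Lambda)$.

The constants $c,C>0$ depend only on $d$ and $c_0$, and $r$ is always assumed large enough.

We tile $\ZZ^d$ by cubes of side $\lfloor c_0r/2\rfloor$, called \emph{blocks}, and denote their volume by $W$. Then $cW\le D\le CW$. Blocks are indexed by $\ZZ^d$, the block $0$ contains the origin, and distances between blocks refer to the indices. A set of blocks is identified with its union. Two vertices in equal or touching blocks satisfy $c_0\le p_e\le1-c_0$. Edges only join blocks at distance at most $\rho=\lceil4/c_0\rceil$. With an exponent $\epsilon\in(0,1/100]$, to be fixed in \eqref{eps}, put
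\[
 \delta=W^{-\epsilon},\qquad j=\lceil\delta^2W\rceil,\qquad m=\lceil W^{1/8}\rceil,\qquad
 J=\{E:|E-D|<\sqrt W/\delta\}.
\]
Each block is divided into \emph{cells} with between $1/\delta$ and $2/\delta$ vertices. For a cell $I$, let $\Pi_I$ be the orthogonal projection onto the functions supported on $I$ with sum zero.

Given complex variables $|z_I|\le1$ and real variables $0\le t_x\le1$, define
\begin{equation}\label{H}
 H=\Delta_\omega-i\sqrt W\sum_I(1-z_I)\Pi_I-i\sum_xt_x1_{\{x\}} .
\end{equation}
We call $z_I=1$ and $t_x=0$ the \emph{trivial} values. As $\Im H\le0$, there is a probability measure $\nu_H$ with
\[
 \int\frac{\nu_H(d\lambda)}{\lambda-\zeta}=\la\delta_0,(H-\zeta)^{-1}\delta_0\ra,\qquad\Im\zeta>0 .
\]
If uniformly bounded operators with $\Im H\le0$ converge strongly, these measures converge weakly.

\begin{Lemma}\label{wall}
Suppose that finitely many variables are nontrivial, and that $|z_I|<1$ whenever $z_I\ne1$.
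\begin{itemize}
\item[(i)] If $t_0>0$, then $\nu_H$ is absolutely continuous.
\item[(ii)] Let $K\ni0$ be finite, with $t_x>0$ for all $x\notin K$ within distance $r$ of $K$. Then $\nu_H$ vanishes on every Lebesgue null set which contains no algebraic integer.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $H=\Delta_\omega+\sum_ks_k\Pi_k$, a finite sum with finite rank projections $\Pi_k$ and $\Im s_k<0$. If $u\in\ran\Pi_k$ is a unit vector and $\phi=(H-\zeta)^{-1}u$, then $\Im\la u,\phi\ra\ge|\Im s_k|\,|\la u,\phi\ra|^2$. Hence $\la u,\phi\ra$ is bounded in $\zeta$, and the measure associated with $u$ has a bounded density. This gives (i).

The resolvent is bounded and analytic in each $s_k$ in the lower half-plane. It is therefore the mean of the resolvent of $H'=\Delta_\omega+\sum_ks'_k\Pi_k$, where the $s'_k$ are suitable independent real Cauchy variables. Let $B$ be a null set as in (ii), and let $P=1_B(H')$. By the first paragraph, almost surely $P\Pi_k=0$ for all $k$. If $\Delta_\omega[K]f=\lambda f$ with $f\neq0$, it follows that $H'Pf=P\Delta_\omega f=\lambda Pf$. As $\lambda$ is an algebraic integer, $\lambda\notin B$ and so $Pf=0$. These eigenvectors span $\ell^2(K)$, whence $P\delta_0=0$.
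\end{proof}

\section{Contour expansion}

We first split the point mass at the trivial values of the variables in one block. Let $\varrho=1-1/m$, and define real signed measures $\mathfrak a,\mathfrak r$ on the closed unit disc by
\[
 \mathfrak a(f)=\int_0^{2\pi}f(\varrho e^{i\theta})\Big(1+2\sum_{k=1}^{m-1}\varrho^{-k}\cos k\theta\Big)\frac{d\theta}{2\pi},
 \qquad\mathfrak r(f)=f(1)-\mathfrak a(f).
\]
Both have total variation at most $7m$. For an entire function $f=\sum f_kz^k$ we have
\begin{equation}\label{tail}
 \mathfrak r(f)=\sum_{k\ge m}f_k .
\end{equation}
Put $t_*=e^{-W^2}$. A block is \emph{absorbing} if $t_x=t_*$ at all its vertices and $|z_I|\le\varrho$ for all but at most $j$ of its cells.

\begin{Definition}
A \emph{large patch} is a union of $j$ cells of one block. Its variables are the $z_I$ of these cells, and its measure is $\mathfrak r^{\otimes j}$. A \emph{small patch} is a single vertex $x$. Its variable is $t_x$, and its measure is $f\mapsto f(0)-f(t_*)$.
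\end{Definition}

\begin{Lemma}\label{split}
The point mass at the trivial values in a block $b$ is a sum $\alpha_b+\beta_b$ of real signed measures with the following properties.
\begin{itemize}
\item[(i)] $\alpha_b$ is carried by values for which $b$ is absorbing.
\item[(ii)] $\beta_b$ is a sum of terms, each of which is the product of the measure of a patch in $b$ and a measure in the other variables.
\item[(iii)] The total variations of $\alpha_b$ and of these terms add up to at most $W^{C\delta W}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Order the cells and expand $\bigotimes_I(\mathfrak a+\mathfrak r)$. Let $\alpha'$ be the sum of the terms with fewer than $j$ factors $\mathfrak r$, and let $\alpha_b$ be the product of $\alpha'$ and the point mass at $t\equiv t_*$. Group the other terms according to their first $j$ factors $\mathfrak r$, and take $t\equiv0$. This gives the terms with large patches. What remains is $\alpha'$ times the difference of the point masses at $t\equiv0$ and $t\equiv t_*$. Changing one vertex at a time gives $W$ terms with small patches. A block has at most $\delta W$ cells, which implies (iii).
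\end{proof}

In this section two blocks are \emph{adjacent} if their distance is at most $2\rho$, and connectedness refers to this relation. Let $\cC$ be the family of finite sets $Y\ni0$ of blocks such that $Y$ and its complement are connected. Let $\partial Y$ consist of the blocks in $Y$ adjacent to the complement, and $\partial^+Y$ of the blocks outside $Y$ adjacent to $Y$. A \emph{contour} is a finite nonempty family $\cY\subset\cC$ for which
\[
 \cR=\{0\}\cup\bigcup_{Y\in\cY}\partial Y\qquad\text{and}\qquad\cA=\bigcup_{Y\in\cY}\partial^+Y
\]
are disjoint. Its \emph{size} is $n=|\cR|$.

\begin{Lemma}\label{count}
There are at most $C^n$ contours of size $n$. Their members lie within distance $Cn$ of the block $0$.
\end{Lemma}

\begin{proof}
The set $\partial Y$ is connected, by the following argument from \cite{Tim}. Suppose it splits into two nonempty, nonadjacent parts. Every triangle contains an even number of edges from the first part to $Y^c$. Triangles generate the cycle space, so the same holds for every cycle. But since $Y$ and $Y^c$ are connected, some cycle leaves $Y$ through the first part and returns through the second, a contradiction.

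The complement of $Y$ is the infinite component of the complement of $\partial Y$. Thus $\partial Y$ determines $Y$, and $Y$ lies within distance $2\rho|\partial Y|$ of $0$. Hence at most $C^k$ members of $\cC$ have $|\partial Y|=k$.

Let $Y,Y'$ belong to one contour, and suppose $\partial Y$ meets $\partial Y'$. As $\partial Y'$ is connected and avoids $\partial^+Y$, it lies in $Y$. So $Y'\subset Y$, and $Y=Y'$ by symmetry. Therefore $\sum_{Y\in\cY}|\partial Y|\le n$. The claim follows because $\prod_{Y\in\cC}(1+x^{|\partial Y|})$ is finite for small $x>0$.
\end{proof}

Let $\cX$ be a finite set of blocks containing $0$. The complement of the component of $0$ in $\cX$ has a unique infinite component $Y^c$, since $d\ge2$. Then $Y\in\cC$, $\partial Y\subset\cX$ and $\partial^+Y\cap\cX=\emptyset$. Inclusion--exclusion therefore gives, for every finite $\cX$,
\begin{equation}\label{incl}
 1=1\{0\notin\cX\}+\sum_{\cY}(-1)^{|\cY|+1}\,1\{\cR\subset\cX,\ \cA\cap\cX=\emptyset\}.
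\end{equation}

Let $\cD$ be a cube of blocks centred at $0$. Outside $\cD$ set $z_I=0$ and $t_x=t_*$. Let $\nu^\cD$ be the measure $\EE\nu_H$ with trivial values in $\cD$. We expand $\bigotimes_{b\in\cD}(\alpha_b+\beta_b)$, call $\cX$ the set of blocks with a factor $\beta_b$, insert \eqref{incl}, and sum over $\cX$. This yields
\begin{equation}\label{expansion}
 \nu^\cD=\nu^\cD_0+\sum_{\cY:\,\cR\subset\cD}(-1)^{|\cY|+1}\nu^\cD_\cY .
\end{equation}
Here $\nu_0^\cD$ is the integral of $\EE\nu_H$ against $\alpha_0$. The measure $\nu^\cD_\cY$ is its integral against $\beta_b$ for $b\in\cR$ and $\alpha_b$ for $b\in\cA\cap\cD$. In both cases all other variables in $\cD$ are trivial.

\section{Counting small eigenvalues}

On energy scales of order $\sqrt W$, the fluctuations of the degrees act like a random potential.

\begin{Lemma}\label{wegner}
Fix $\sigma\in(0,1/2]$, and let $W$ be large depending on $\sigma$. Let $M_0$ be a real symmetric matrix indexed by a union of $k$ blocks. Put $M=M_0+W^{-1/2}\sum_e\omega_e\Delta_e$, the sum running over the pairs which lie within one of these blocks. With probability at least $1-e^{-\sigma^4Wk}$, the matrix $M$ has at most $C\sigma Wk$ eigenvalues in $[-\sigma,\sigma]$. The constant $C$ does not depend on $\sigma$ or $M_0$.
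\end{Lemma}

\begin{proof}
The number in question is at most $2g$, where $g=\sigma\Im\Tr(M-i\sigma)^{-1}$. The derivative of order $l$ of $g$ in a real variable $\omega_e$ is bounded by $l!\,(2/(\sigma\sqrt W))^l$. There are at most $kW^2/2$ variables. The bounded differences inequality \cite{McD} gives
\[
 \PP(g\ge\EE g+\sigma Wk)\le e^{-\sigma^4Wk}.
\]
Replace the $\omega_e$, one at a time, by Gaussian variables with the same mean and variance, as in \cite{Cha}. By Taylor's formula $\EE g$ changes by at most $Ck\sigma^{-3}\sqrt W$.

Let $\xi_x$ be independent standard Gaussians. The covariance matrix of the variables $(\xi_x+\xi_y)/\sqrt W$, indexed by our pairs, has norm at most $2$. Since $p_e(1-p_e)\ge c_0/2$, our Gaussian family can be written as $\frac12\sqrt{c_0/W}\,(\xi_x+\xi_y)$ plus a family independent of $\xi$. In a block, the first summand contributes to $M$ the matrix
\[
 \tfrac12\sqrt{c_0}\,\big(\operatorname{diag}(\xi)+\bar\xi\,\big)+\text{a matrix of rank at most two},
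\]
where $\bar\xi$ is the average of $\xi$ over the block. Removing the rank two terms changes $g$ by at most $4k$, by interlacing. Removing the terms $\bar\xi$ changes $\EE g$ by at most $k\sqrt W/\sigma$. For the remaining matrix, the integral of $\Im(M-i\sigma)^{-1}(x,x)$ over the diagonal entry at $x$ is at most $\pi$. Thus $\EE g\le C\sigma Wk+Ck\sigma^{-3}\sqrt W$, which suffices.
\end{proof}

\section{Unique continuation}

In this section and the next we fix a contour of size $n$ which occurs in \eqref{expansion}. For each $b\in\cR$ we fix one term of $\beta_b$, and hence a patch. We also \emph{freeze} all variables, except those of the patches, at values in the supports of their measures. Then all blocks of $\cA$ are absorbing. The frozen variables contribute to \eqref{H} an operator $S-iA$, where $S$ and $A$ are real and symmetric, $\|S\|\le\sqrt W$ and $0\le A\le3\sqrt W$. All estimates are uniform in these choices.

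Let $O$ be the union of the patches and the origin. Put $K=\bigcup_{Y\in\cY}Y$, and note that $K\subset\cD$. Let $\Lambda^\circ$ and $\Lambda$ consist of the blocks within distance $\rho$ and $2\rho$ of $K$, respectively. Let $U$ consist of the blocks of $\Lambda$ within distance $3\rho$ of $\cR$. Then
\[
 \Lambda\setminus K\subset\cA\subset U,\qquad|U|\le CWn,\qquad|\Lambda|\le CWn^d,
\]
where $|U|$ and $|\Lambda|$ count vertices. For $b\in\cA$, let $Z_b$ be the space of functions on $b$ which are constant on every cell with $|z_I|\le\varrho$. For other blocks let $Z_b$ be the constants. In both cases $\dim Z_b\le5\delta W$. Set
\[
 h_E=W^{-1/2}\big((\Delta_\omega+S)[\Lambda]-E\big),\qquad
 [\phi]^2=\sum_{b\in\cA}\dist(1_b\phi,Z_b)^2+\|1_{\Lambda^\circ\setminus O}\,h_E\phi\|^2 .
\]

\begin{Definition}
A function $\phi$ on $\Lambda$ is \emph{admissible} at $E$ if $h_E\phi$ vanishes outside $U$. A set $\cB\subset\cR$ is \emph{controlled} at $E$ if $\|1_\cB\phi\|^2\le W^{1/8}[\phi]^2$ for all admissible $\phi$.
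\end{Definition}

It suffices to test real functions. Only rows of $h_E$ outside $O$ enter the definition. Hence it depends neither on the patch variables nor on the edges with both ends in one patch.

\begin{Theorem}\label{uc}
With probability at least $1-e^{-cWn}$ the following holds. For all but finitely many $E\in J$, some set of at least $n/4$ blocks is controlled at $E$.
\end{Theorem}

We first show that a failure of control forces an abrupt increase of one solution at many places. Let $\cR_0=\bigcup_{Y\in\cY}\partial Y$, so that $|\cR_0|\ge n/2$. For each $b\in\partial Y$, a nearest block outside $Y$ belongs to $\cA$ and touches $Y$. For each $b\in\cR_0$ we can therefore fix a walk $b_0,\dots,b_L$ in $\Lambda^\circ$ such that:
\begin{itemize}
\item $b_0\in\cA$, and consecutive blocks are distinct and touch;
\item the walk stays within distance $2\rho$ of $b$;
\item it visits every block within distance $\rho$ of $b$.
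\end{itemize}
The length $L$ can be taken to depend only on $d$ and $c_0$. We fix
\begin{equation}\label{eps}
 \epsilon=\frac1{80(L+1)} .
\end{equation}

For every set $P$ of $\lceil\delta W\rceil$ vertices, fix a $\frac12$-net with at most $5^{|P|}$ points in the unit sphere of the real functions on $P$ with sum zero. A \emph{pattern} consists of:
\begin{itemize}
\item disjoint pairs $(b'_i,b''_i)$, $1\le i\le n_1$, each of which is a step of one of our walks;
\item sets $P_i\subset b'_i\cup b''_i$ of $\lceil\delta W\rceil$ vertices;
\item a net point $u_i$ for each $P_i$.
\end{itemize}
The order of the pairs is immaterial, so there are at most $W^{C\delta Wn}$ patterns.

\begin{Lemma}\label{jump}
Suppose that no set of at least $n/4$ blocks is controlled at $E\in J$. Then there are a pattern with $n_1\ge cn$ and a real admissible $\psi$ such that, for all $i$,
\begin{equation}\label{witness}
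 [\psi]\le\delta^4\sqrt n,\qquad\dist(1_{b'_i}\psi,Z_{b'_i})\le\delta^4,\qquad\la u_i,\psi\ra\ge\delta .
\end{equation}
\end{Lemma}

\begin{proof}
We choose real admissible functions $\phi_1,\phi_2,\dots$ successively. Let $w_b$ be the sum of $\|1_b\phi_l\|^2$ over those already chosen, and let $\cB=\{b\in\cR_0:w_b<1\}$. As long as $|\cB|\ge n/4$, choose a further function with $\|1_\cB\phi\|=1$ and $[\phi]^2<W^{-1/8}$. Each step raises $\sum_{b\in\cR_0}\min(w_b,2)$ by at least one. So we stop after at most $2n$ steps, and then at least $n/4$ blocks have $w_b\ge1$.

Combine the $\phi_l$ with independent standard Gaussian coefficients to obtain $\psi$. If $w_b\ge1$, the Paley--Zygmund inequality gives $\|1_b\psi\|^2\ge1/2$ with probability at least $1/12$. Together with Markov's inequality, this yields a realisation with $[\psi]^2\le CnW^{-1/8}$ and $\|1_b\psi\|^2\ge1/2$ for at least $cn$ blocks $b\in\cR_0$. After discarding at most half of these blocks, we may assume that the terms of $[\psi]^2$ within distance $2\rho$ of each of them add up to at most $CW^{-1/8}$.

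Consider such a block $b$ and its walk. Put $a_0=\dist(1_{b_0}\psi,Z_{b_0})$, so that $a_0\le CW^{-1/16}$. For $k\ge1$, let $a_k$ be the distance of $\psi$, restricted to $b_{k-1}\cup b_k$, from the constants. Let $a=\max_{k\ge1}a_k$. On the union of the walk, $\psi$ is within $Ca$ of a constant in $\ell^2$. The operator $\Delta_\omega+S$ annihilates constants and has norm at most $CW$. As $E\ge cW$, the bound on $h_E\psi$ gives $\|1_{b\setminus O}\psi\|\le Ca+o(1)$. The set $b\setminus O$ contains at least half of $b$, so also $\|1_b\psi\|\le Ca+o(1)$. Hence $a\ge c$.

Put $\tau_k=W^{-1/16}\delta^{-4(k+1)}$. Then $a_0\le\tau_0$, while $\tau_L=W^{-1/80}<a$. So there is a first $k\ge1$ with $a_k>\tau_k$. We keep at least $cn$ blocks which share the same $k$ and have mutual distances larger than $4\rho$. Take their steps $(b_{k-1},b_k)$ as the pairs $(b'_i,b''_i)$, and divide $\psi$ by $\tau_k$. The first two inequalities in \eqref{witness} follow.

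For a uniformly chosen $P\subset b'_i\cup b''_i$ of size $\lceil\delta W\rceil$, the squared distance of $\psi|_P$ from the constants has mean at least $(|P|-1)/(2W-1)\ge\delta/3$. This gives $P_i$ and $u_i$ with $\la u_i,\psi\ra\ge\frac12\sqrt{\delta/3}\ge\delta$.
\end{proof}

Fix a pattern with $n_1\ge cn$. Put $Q_i=b'_i\setminus(P_i\cup O)$ and $Q=\bigcup_iQ_i$, so that $|Q|\ge cWn$. We call the pairs between $Q_i$ and $P_i$ \emph{test edges}. Let $h^\circ_E$ be obtained from $h_E$ by replacing $\omega_e$ with $p_e$ on the test edges. The next lemma says that the other edges determine $1_Qh^\circ_E\psi$ up to few parameters.

\begin{Lemma}\label{lowdim}
Fix $\sigma\in(0,1/2]$. There is an event of probability at least $1-e^{-c\sigma^4Wn}$ on which $J$ can be divided into at most $(Wn)^C$ intervals with the following property. Each interval has a real matrix $\Xi(E)$ with at most $C\sigma Wn$ columns, whose entries are rational functions of degree at most $(Wn)^C$. For all but finitely many $E$ in the interval, every real admissible $\psi$ with \eqref{witness} satisfies
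\begin{equation}\label{near}
 \dist\big(1_Qh^\circ_E\psi,\ran\Xi(E)\big)\le C\sigma^{-1}\delta^2\sqrt n .
\end{equation}
The event, the intervals and the matrices do not depend on the test edges.
\end{Lemma}

\begin{proof}
We begin with the large eigenvalues of $h^\circ_E$. Let $v$ be the vector of the centred degrees on $U$, with the test edges omitted. For a unit vector $a$, the variable $\la a,v\ra$ is a sum of terms $(\omega_e-p_e)(a_x+a_y)$ whose squared coefficients add up to at most $CW$. Hoeffding's inequality and a net of $5^{|U|}$ vectors give $\|v\|\le CW\sqrt n$ with probability at least $1-e^{-Wn}$. In that case the squared Hilbert--Schmidt norm of $1_Uh^\circ_D1_U$ is at most $CWn$. Splitting off its eigenvalues of modulus above $1/\delta$, we get for $E\in J$
\[
 1_Uh^\circ_E1_U=h_1+h_2,\qquad\|h_1\|\le2/\delta,\qquad\operatorname{rank}h_2\le C\delta^2Wn,
\]
where $h_2$ does not depend on $E$.

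Next we treat small eigenvalues. Put $B=\bigcup_ib'_i$ and $U'=U\setminus B$. Let $M(E)$ be the Schur complement of $h^\circ_E[\Lambda\setminus B]$ onto $U'$. It is defined and invertible for all but finitely many $E$. It has the form of Lemma \ref{wegner}, with between $cn$ and $Cn$ blocks and a matrix $M_0(E)$ which does not involve the edges within the blocks of $U'$. Condition on all other edges.

The entries of $T(E)=(M_0(E)-i)^{-1}$ are rational functions of degree at most $|\Lambda|$, bounded by one. Each therefore has total variation at most $C|\Lambda|$. So $J$ splits into at most $(Wn)^C$ intervals on which $T$ varies by at most $W^{-3}$ in norm. Apply Lemma \ref{wegner} at one point $E_0$ of each interval. Let $X$ be the spectral subspace of $M(E_0)$ for $[-\sigma,\sigma]$, let $\Pi_X$ be its projection, and put $\widetilde M=M+\Pi_X$. Outside an event of probability $e^{-c\sigma^4Wn}$ we have, for every interval,
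\[
 \dim X\le C\sigma Wn,\qquad\|\widetilde M(E_0)^{-1}\|\le1/\sigma .
\]
The matrix $V=\widetilde M-M_0+i$ does not depend on $E$ and has norm at most $2\sqrt W$. Moreover $\widetilde M^{-1}=T(1+VT)^{-1}$ and $(1+VT)^{-1}=1-V\widetilde M^{-1}$. A Neumann series now gives $\|\widetilde M(E)^{-1}\|\le2/\sigma$ on the whole interval.

Let $\psi$ satisfy \eqref{witness}. By assumption, $1_B\psi$ is within $\delta^4\sqrt n$ of $Z_B=\bigoplus_iZ_{b'_i}$, and $1_\cA\psi$ is within $\delta^4\sqrt n$ of $Z_\cA=\bigoplus_{b\in\cA}Z_b$. We claim that
\[
 h^\circ_E[\Lambda\setminus B]\,(1_{\Lambda\setminus B}\psi)=1_{\Lambda\setminus B}\big(h^\circ_E\psi-h^\circ_E1_B\psi\big)=f+f',
\]
where $f$ is supported on $U'$ with $\|f\|\le C\delta^3\sqrt n$, and $f'$ lies in a space $X'\subset\RR^{U'}$ of dimension at most $C\delta Wn$. Here $X'$ is independent of $E$, of $\psi$ and of the test edges. There are four contributions.
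\begin{itemize}
\item The values of $h^\circ_E\psi$ on $O\cup\bigcup_iP_i$ are put into $f'$.
\item On the rest of $\Lambda^\circ\setminus B$ we have $h^\circ_E\psi=h_E\psi$. This vanishes outside $U$ and has norm at most $[\psi]$.
\item On $\Lambda\setminus\Lambda^\circ$ we have $h^\circ_E\psi=h^\circ_E1_\cA\psi$. This is within $2\delta^3\sqrt n$ of the restriction of $Z_\cA+h^\circ_DZ_\cA+\ran h_2$ to that set.
\item The vector $1_{\Lambda\setminus B}h^\circ_E1_B\psi$ is supported on $U'$. It is within $2\delta^3\sqrt n$ of the restriction of $h^\circ_DZ_B+\ran h_2$.
\end{itemize}
This proves the claim. With $u=\widetilde M(E)^{-1}f$ we obtain
\[
 1_{U'}\psi=M(E)^{-1}(f+f')=u+M(E)^{-1}(\Pi_Xu+f').
\]
Thus $1_U\psi$ is within $C\sigma^{-1}\delta^3\sqrt n$ of $Z_B+M(E)^{-1}(X+X')$. The rows of $h^\circ_E$ indexed by $Q$ involve only vertices of $U$. Hence \eqref{near} holds for the space
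\[
 1_Q\Big(h^\circ_E\big(Z_B+M(E)^{-1}(X+X')\big)+\ran h_2\Big).
\]
Bases of $Z_B$, of $X+X'$ and of $\ran h_2$ provide the columns of $\Xi(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uc}]
Let $\sigma$ be a small constant, chosen below. As $W^{C\delta Wn}=e^{o(1)Wn}$, we may fix the pattern. We condition on all edges except the test edges, assume the event of Lemma \ref{lowdim}, and fix one of its intervals. By Lemma \ref{jump}, it suffices to bound by $e^{-cWn}$ the probability that \eqref{witness} has an admissible solution for infinitely many $E$ in this interval.

Consider parameters $\theta=(w,v,\xi)$, where $w$ is a real function on $\bigcup_iP_i$, the vector $v$ lies in $Z_B$, and $\xi$ is a vector of coefficients for $\Xi(E)$. They form a real space of dimension at most $C\sigma Wn$. For $y\in Q_i$ put
\[
 \ell_y(\theta,E)=\sum_{x\in P_i}(\omega_{xy}-p_{xy})(v_y-w_x)-(\Xi(E)\xi)_y,\qquad
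 d_y=\sum_{x\in P_i}(\omega_{xy}-p_{xy}).
\]
We say that $y$ \emph{fits} $(\theta,E)$ if $|d_y|>\sqrt W$ or
\begin{equation}\label{fit}
 |\ell_y(\theta,E)|\le c_1\la u_i,w\ra,\qquad c_1=\tfrac12\sqrt{c_0}.
\end{equation}
Different vertices $y$ involve disjoint sets of test edges.

\emph{A solution makes almost all vertices fit.} For $y\in Q_i$ we have
\[
 \sum_{x\in P_i}(\omega_{xy}-p_{xy})(\psi_y-\psi_x)=\sqrt W\,(h_E\psi-h^\circ_E\psi)_y .
\]
Let $w$ be the restriction of $\psi$, let $v$ be the projection of $1_B\psi$ onto $Z_B$, and choose $\xi$ by \eqref{near}. The sum of $\ell_y^2$ over the vertices with $|d_y|\le\sqrt W$ is then at most $C\sigma^{-2}\delta^4Wn$. Since $\la u_i,w\ra\ge\delta$, all but $o(|Q|)$ vertices fit.

\emph{Fixed parameters are unlikely to do so.} Fix $(\theta,E)$ with $\la u_i,w\ra>0$ for all $i$. The vector $a=(v_y-w_x)_{x\in P_i}$ has norm at least $\la u_i,w\ra$, because $u_i$ is a unit vector with sum zero. Moreover $\EE\ell_y^2\ge c_0\|a\|^2/2$ and $\EE\ell_y^4\le C(\EE\ell_y^2)^2$. By the Paley--Zygmund inequality, \eqref{fit} fails with probability at least $c$. Chebyshev's inequality gives $\PP(|d_y|>\sqrt W)\le\delta$. By independence, for any fixed set $Q'\subset Q$ with $|Q'|\ge|Q|/2$,
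\begin{equation}\label{fixed}
 \PP(\text{all but $o(|Q|)$ vertices of $Q'$ fit }(\theta,E))\le e^{-c_2Wn},
\end{equation}
where $c_2>0$ does not depend on $\sigma$.

\emph{Few vertices determine the parameters.} Given a solution at $E$, consider the polyhedron of all $\theta$ which satisfy $\la u_i,w\ra\ge\delta$ for all $i$, and which satisfy \eqref{fit} wherever the solution does. A minimal face of a nonempty polyhedron is an affine space, obtained by turning some linearly independent defining inequalities into equations \cite[Theorem 8.4]{Schr}. Choose a nonzero maximal minor of these equations, and set the other variables equal to zero. Cramer's rule then gives a point of the polyhedron.

At most $C\sigma Wn$ equations are selected from at most $CWn$ possible ones. Including the minor, there are at most $\exp(C\sigma\log(1/\sigma)Wn)$ choices. Each choice defines a rational function $\theta(E)$ of degree at most $(Wn)^C$, which depends only on the test edges of the selected vertices.

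Suppose there are solutions at infinitely many energies. Then one choice, and one set of inequalities, occurs infinitely often. As functions of $E$ these inequalities are rational, so they hold at $\theta(E)$ on some maximal open subinterval without poles. Its left endpoint $E_1$ is one of the following: the endpoint of our interval, a pole of $\theta$ or $\Xi$, or a zero of a nonzero function among
\[
 \la u_i,w(E)\ra-\delta,\qquad c_1\la u_i,w(E)\ra\pm\ell_y(\theta(E),E).
\]
Thus $E_1$ is determined by the test edges of at most one further vertex, up to $(Wn)^C$ choices.

Fix all choices and condition on the test edges of the selected vertices. For small $\sigma$, at least half of $Q$ is not selected. All but $o(|Q|)$ of these vertices must fit $(\theta(E),E)$ for all $E$ slightly larger than $E_1$. By \eqref{fixed} and Fatou's lemma, this has probability at most $e^{-c_2Wn}$. The union bound is
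\[
 (Wn)^C\exp\big(C\sigma\log(1/\sigma)Wn-c_2Wn\big).
\]
It is at most $e^{-cWn}$ once $\sigma$ is a small enough constant.
\end{proof}

\section{Averaging over the edges}

We keep the setting of Section 5. Compress $H$ to a large cube of blocks containing $\Lambda$, and subtract $i\eta1_{\{0\}}$ with $0<\eta\le1$. In this section $H$ denotes the resulting complex symmetric matrix. Put
\[
 F(E)=\la\delta_0,(H-E)^{-1}\delta_0\ra .
\]
As in Lemma \ref{wall}(i), $\pi^{-1}\Im F$ is the probability density of $\nu_H$.

For a nonempty set $\cB\subset\cR$, let $\mathrm{Av}_\cB$ denote expectation over the edges within the patches of $\cB$, combined with integration against the measures of these patches. Let $H_\cB$ be the matrix in which these edges are closed and these patch variables are trivial. Define $F_\cB$ from $H_\cB$ in the same way as $F$.

\begin{Lemma}\label{average}
Fix all edges and variables not involved in $\mathrm{Av}_\cB$. For all but finitely many $E$ at which $\cB$ is controlled,
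\[
 |\mathrm{Av}_\cB F(E)|\le e^{-4W|\cB|}\,\Im F_\cB(E).
\]
\end{Lemma}

\begin{proof}
To a large patch of $\cB$ associate the complex functions on it with sum zero, and to a small patch the functions on its vertex. Let $\cH$ be the direct sum of these spaces. Its dimension $s$ satisfies $|\cB|\le s\le3\delta W|\cB|$. The difference $V=H-H_\cB$ acts in $\cH$, with $\Im V\le0$ and $\|V\|\le W$.

\emph{Control implies absorption.} Suppose that $(H_\cB-E)\phi$ is supported on $O$. On $\Lambda^\circ\setminus O$ we then have $\sqrt Wh_E\phi=iA\phi$. So $\phi|_\Lambda$ is admissible, and
\[
 [\phi]^2\le(m+3)W^{-1/2}\la\phi,A\phi\ra .
\]
With $a=W^{1/4}/2$, control gives
\begin{equation}\label{absorb}
 a\|1_\cB\phi\|^2\le\la\phi,A\phi\ra\le\Im\la(H_\cB-E)\phi,\phi\ra .
\end{equation}
Let $G$ be the compression of $(H_\cB-E)^{-1}$ to $\cH$. It exists and is invertible for all but finitely many $E$. Put $M=G^{-1}$, and let $v$ be the projection of $(H_\cB-E)^{-1}\delta_0$ onto $\cH$. From \eqref{absorb} we get
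\[
 \Im M\le-a,\qquad\|G\|\le1/a,\qquad\|v\|^2\le\Im F_\cB/a .
\]

\emph{The numerator.} By the resolvent identity,
\[
 F-F_\cB=-v^{\mathsf T}V(1+GV)^{-1}v=\frac{\mathcal P}{\det(1+GV)},
\]
where $\mathcal P=\det(1+GV)-\det(1+(G+vv^{\mathsf T})V)$. This is a polynomial of total degree at most $s$ in at most $Ws$ variables. It is affine in each $\omega_e$ and each $t_x$, and it has degree at most $2/\delta$ in each $z_I$. We also have $\mathcal P=-v^{\mathsf T}V\operatorname{adj}(1+GV)v$. So $|\mathcal P|\le W^{Cs}\|v\|^2$ when all variables have modulus one. Consequently $\mathcal P$ has at most $W^{Cs}$ monomials, with coefficients bounded by $W^{Cs}\Im F_\cB$.

Patch measures have total mass zero, so $\mathrm{Av}_\cB F_\cB=0$. It therefore suffices to show, for every such monomial $\mu$, that
\begin{equation}\label{mono}
 \Big|\mathrm{Av}_\cB\frac{\mu}{\det(1+GV)}\Big|\le W^{Cs}\exp(-cW^{11/10}|\cB|).
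\end{equation}

\emph{The denominator.} Put $T=iM-a/2$, so that $\Re T\ge a/2$, and define on $\cH\cong\CC^s$
\[
 \Phi(\phi)=e^{-a\|\phi\|^2/2}\,\mathrm{Av}_\cB\big(\mu\,e^{-i\la\phi,V\phi\ra}\big).
\]
By the Gaussian integral for $1/\det(i(M+V))$, the average in \eqref{mono} equals
\[
 \det(iM)\,\pi^{-s}\int e^{-\la\phi,T\phi\ra}\,\Phi(\phi)\,d\phi .
\]
We have no upper bound on $M$, so we pass to the Fourier transform
\[
 \widehat\Phi(\chi)=\pi^{-s}\int e^{2i\Re\la\chi,\phi\ra}\Phi(\phi)\,d\phi .
\]
The transform of $\det(T)e^{-\la\phi,T\phi\ra}$ is $e^{-\la\chi,T^{-1}\chi\ra}$, which has modulus at most one. Also $|\det(iM)/\det T|\le2^s$. By Parseval's formula the average is at most $2^s\|\widehat\Phi\|_1$.

The function $\Phi$ is a mixture, of total variation at most $W^{Cs}$, of Gaussians $e^{-\la\phi,T'\phi\ra}$ with $\Re T'\ge1$ and $\|T'\|\le2W$. Hence
\[
 |\widehat\Phi(\chi)|\le\min\big\{\|\Phi\|_1,\ W^{Cs}e^{-\|\chi\|^2/(4W^2)}\big\}.
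\]
Taking the geometric mean of the two bounds gives
\begin{equation}\label{fourier}
 \|\widehat\Phi\|_1\le W^{Cs}\|\Phi\|_1^{1/2}.
\end{equation}

\emph{The cancellation.} The function $\Phi$ is a product over the patches. We set aside the factor $e^{-a\|\phi\|^2/4}$, whose integral is at most one, and bound the rest. A small patch $x$ contributes at most $t_*(1+|\phi_x|^2)e^{-a|\phi_x|^2/4}\le t_*$.

In a large patch, the average factorises over cells and edges. By \eqref{tail}, a cell $I$ contributes the probability that a Poisson variable of mean $\sqrt W\|\Pi_I\phi\|^2$ is at least $m-k_I$. Here $k_I\le m/2$ is the exponent of $z_I$ in $\mu$. An edge $e=\{x,y\}$ contributes a factor of modulus at most one. If $\omega_e$ does not occur in $\mu$, and $\tau_e=|\phi_x-\phi_y|^2\le1$, this modulus is
\begin{equation}\label{char}
 |1-p_e+p_ee^{-i\tau_e}|\le e^{-c\tau_e^2}.
\end{equation}
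At most $s$ edges occur in $\mu$. At a total cost $e^{s}$ we may therefore use \eqref{char} for them as well.

At least $j/3$ cells of the patch belong to one of the following classes.
\begin{itemize}
\item[(a)] Cells with $\|\Pi_I\phi\|^2\le m/(20\sqrt W)$. For each of them the Poisson probability is at most $(e/10)^{m/2}\le e^{-m/2}$.
\item[(b)] Cells with $\|1_I\phi\|^2>1/4$. For each of them the Gaussian factor gives $e^{-a/16}$.
\item[(c)] All other cells. Let $P$ be their union. Then $\tau_e\le1$ for every pair $e\subset P$. If this class has at least $j/3$ cells, then
\[
 \sum_{e\subset P}\tau_e\ge|P|\sum_{I\subset P}\|\Pi_I\phi\|^2\ge\frac{|P|\,jm}{60\sqrt W}.
\]
By the Cauchy--Schwarz inequality, $\sum_{e\subset P}\tau_e^2\ge cj^2m^2/W\ge cjm$.
\end{itemize}
In every case the patch contributes at most $e^{-cjm}$, and $jm\ge W^{11/10}$. We conclude that $\|\Phi\|_1\le e^s\exp(-cW^{11/10}|\cB|)$. With \eqref{fourier} this proves \eqref{mono}.
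\end{proof}

\section{Absolute continuity}

\begin{Theorem}\label{main}
Let $d\ge2$ and $c_0\in(0,1/2]$. There are $\kappa,c,r_0>0$ such that the following holds for every kernel satisfying \eqref{kernel} with $r\ge r_0$. On the interval $J_\kappa=\{E:|E-D|<D^{1/2+\kappa}\}$:
\begin{itemize}
\item[(i)] the measure $\nu$ has no singular continuous part;
\item[(ii)] its atoms lie at algebraic integers and have total mass at most $e^{-cD}$;
\item[(iii)] its absolutely continuous part has mass at least $1-3D^{-2\kappa}$.
\end{itemize}
\end{Theorem}

The theorem follows from the next estimate, in which $|\nu^\cD_\cY|$ is the total variation measure.

\begin{Lemma}\label{peierls}
Every contour of size $n$ in \eqref{expansion} satisfies $|\nu^\cD_\cY|(J)\le e^{-cWn}$, uniformly in $\cD$.
\end{Lemma}

\begin{proof}
Total variation on the open set $J$ is lower semicontinuous under weak convergence. So it suffices to prove the bound for the matrices of Section 6, uniformly in the cube and in $\eta$. There are at most $Cn$ blocks in $\cA\cup\cR$. By Lemma \ref{split} we may fix the patches and freeze the other variables at the cost of a factor $W^{C\delta Wn}$. It remains to bound
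\[
 \frac1\pi\int_J\big|\EE\,\mathrm{Av}_\cR\Im F(E)\big|\,dE .
\]
We condition on the edges which do not lie within a patch. They determine which sets are controlled at which energies. Since $\pi^{-1}\Im F$ is a probability density, the exceptional event of Theorem \ref{uc} contributes at most $W^{C\delta Wn}e^{-cWn}$.

Outside this event, almost every $E\in J$ has a controlled set $\cB$ with $|\cB|\ge n/4$. We apply $\mathrm{Av}_\cB$ first. It commutes with taking imaginary parts, because the patch measures are real. We then use Lemma \ref{average} and sum over the at most $2^n$ possible sets $\cB$. Each $\pi^{-1}\Im F_\cB$ is again a probability density, so this part contributes at most $W^{C\delta Wn}2^ne^{-Wn}$. The claim follows, as $\delta\log W\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa=\epsilon/2$, so that $J_\kappa\subset J$. Let $\cD$ increase to the whole lattice. Then $\nu^\cD\to\nu$ weakly. Likewise $\nu^\cD_0$ and $\nu^\cD_\cY$ converge weakly to measures $\nu_0$ and $\nu_\cY$. These are defined by the same integrals, with all other variables trivial. By Lemmas \ref{count} and \ref{peierls}, dominated convergence applies to \eqref{expansion} for continuous test functions with compact support in $J$. We obtain, as measures on $J$,
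\[
 \nu=\nu_0+\sum_\cY(-1)^{|\cY|+1}\nu_\cY,\qquad
 \sum_\cY|\nu_\cY|(J)\le\sum_{n\ge1}C^ne^{-cWn}\le e^{-c'W}.
\]

The measures $\alpha_b$ and $\beta_b$ are carried by values with $z_I=1$ or $|z_I|=\varrho$, so Lemma \ref{wall} applies. By its first part, $\nu_0$ is absolutely continuous. By its second part, with $K=\bigcup_{Y\in\cY}Y$, every $\nu_\cY$ vanishes on the null sets which contain no algebraic integer. As the series converges in total variation, the same holds for $\nu$ on $J$. Thus the singular part of $\nu$ on $J$ is carried by the countable set of algebraic integers, and its mass is at most $e^{-c'W}$. This proves (i) and (ii).

If $\deg$ denotes the degree of the origin, then
\[
 \int(E-D)^2\,\nu(dE)=\EE\big[(\deg-D)^2+\deg\big]\le2D .
\]
Chebyshev's inequality gives $\nu(J_\kappa)\ge1-2D^{-2\kappa}$. Together with (i) and (ii) this yields (iii).
\end{proof}

\section{Discontinuities}

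The jumps cannot be left out of Theorem \ref{main}, and the exponential order in (ii) cannot be improved.

\begin{Corollary}
Let $d\ge2$ and $0<q<1$. Let $p(x)=q$ for $0<|x|\le r$, and $p(x)=0$ otherwise. There are $c,C>0$ such that, for all large $r$,
\[
 e^{-CD}\le\sum_{E\in J_\kappa}\big(N(E)-N(E-0)\big)\le e^{-cD}.
\]
\end{Corollary}

\begin{proof}
The upper bound is Theorem \ref{main}(ii) with $c_0=\min(q,1-q)$. For the lower bound, let $x$ be a coordinate unit vector. For large $r$ we can fix a set of $\lfloor D\rfloor$ further vertices within distance $r$ of both $0$ and $x$. With probability at least $c_0^{2(2r+1)^d}$, the neighbours of $0$ and the neighbours of $x$ are exactly the vertices of this set. In that case $\delta_0-\delta_x$ is an eigenfunction of $\Delta_\omega$ with eigenvalue $\lfloor D\rfloor$. The spectral measure at the origin then gives this eigenvalue mass at least $1/2$. Hence $\nu(\{\lfloor D\rfloor\})\ge e^{-CD}$.
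\end{proof}

\end{document}
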